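\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\bb}{\mathfrak b}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\mathrm{Lip}_c}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\dv}{div}

\title{Efimov clusters of $N$ bosons with a three-body hard core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fermi, Ferretti and Teta proved the Efimov effect for three bosons in $\R^3$ with zero-range pair interactions and a three-body hard core. We extend their Hamiltonian to any number $N$ of bosons and bound it from below linearly in $N$. In the unitary limit we show that their eigenvalues are simple and exhaust the negative three-body spectrum, that the lowest Efimov trimer binds a fourth boson, and that there is no Efimov effect for $N=4,5$. For every sufficiently large $N$ we find an interval of negative scattering lengths on which $N$ bosons are bound although no subsystem has negative spectrum. The scattering length at which binding starts is asymptotic to a constant times $N^{-1/2}$, and we identify the constant.
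\end{abstract}
\maketitle

\section{Introduction}

Three identical bosons with infinite two-body scattering length have infinitely many bound states, even though two of them have none. The ratio of consecutive energies tends to $e^{-2\pi/s_0}$, where $s_0\approx1.00624$ is the unique positive root of
\begin{equation}\label{s0}
-s\cosh\tfrac{\pi s}{2}+\tfrac{8}{\sqrt3}\sinh\tfrac{\pi s}{6}=0 .
\end{equation}
This is the Efimov effect \cite{Ef,NE}. For regular potentials, Yafaev \cite{Ya} proved that there are infinitely many eigenvalues, and Sobolev \cite{So} and Tamura \cite{Ta} found the asymptotics of their counting function. The zero-range Hamiltonians of Minlos and Faddeev \cite{MF} obey the geometrical law, but are unbounded from below.

Fermi, Ferretti and Teta \cite{FFT} removed this instability with a hard core acting on the hyper-radius of the three particles. They proved that the resulting Hamiltonian is self-adjoint and bounded from below, and exhibited a sequence of eigenvalues obeying the geometrical law. Their theorems concern three particles, and do not say whether there are further negative eigenvalues. A related Born--Oppenheimer model is treated in \cite{BFT}. Lower bounded $N$-boson Hamiltonians with other regularizations are constructed in \cite{AHS,FT}.

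In the physical picture the trimer is the first member of a family of clusters. Computations show tetramers attached to each trimer \cite{HP,SDG}, and larger clusters have been studied numerically with three-body repulsions, including the hard core considered here \cite{St,PK,YB}. Von Stecher \cite{St} observed intervals of negative scattering length on which $N$ bosons are bound while fewer are not. Zwerger \cite{Zw} predicted that the binding thresholds scale like $N^{-1/2}$, in agreement with the cubic--quintic description of dilute droplets \cite{Bu,SSY}.

Our aim is to extend the results of \cite{FFT} to $N$ particles and to prove a substantial part of this picture. We construct a stable Hamiltonian for all $N$, determine the whole three-body spectrum in the unitary limit, and prove that a tetramer exists. We also prove the two predictions on thresholds for all large $N$. We do not prove that $N$ bosons are bound in the unitary limit for $N\ge5$, nor the existence of the second tetramer seen numerically.

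The construction uses the energy forms of \cite{AHS}. The three-body angular problem goes back to \cite{Ef}, see also \cite{WC}, and our four-body trial state is a cut-off version of the resonating group ansatz \cite{Wh}. The absence of a four-boson Efimov effect for regular potentials, at zero threshold, is due to Gridnev \cite{Gr}. For large $N$ the closest rigorous works concern dilute gases with repulsive interactions \cite{NRT,JV,Vi}, and the stability of attractive gases with scaled three-body potentials \cite{TV}. We borrow the ideas of softening a potential by means of kinetic energy and of adding particles one at a time \cite{Dy}, and that of local exclusion \cite{LS}.

Let us fix the notation. We take $\hbar=m=1$, $X=(x_1,\dots,x_N)$ and $r_{ij}=|x_i-x_j|$. A triple $T$ of particles has center of mass $c_T$ and hyper-radius $R_T$, where
\[
R_T^2=\tfrac23\sum_{\{i,j\}\subset T}r_{ij}^2=2\sum_{i\in T}|x_i-c_T|^2 .
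\]
Note that $r_{ij}\le R_T$ for $i,j\in T$ and that $\frac12|\nabla R_T|^2=1$. Given $a>0$ and $\alpha\in\R$, the formal Hamiltonian is $-\frac12\Delta$ in
\[
\Omega_N=\{X:\ R_T>a\ \text{ for all }T\},
\]
with Dirichlet conditions on $\partial\Omega_N$ and the contact conditions
\begin{equation}\label{bc}
\psi=A_{ij}\big(r_{ij}^{-1}+\gamma\big)+o(1)\quad\text{for }r_{ij}\to0,\qquad \gamma:=4\pi\alpha .
\end{equation}
The two-body scattering length is $-1/\gamma$.

The results are stated in section 2, and the quadratic form is studied in section 3. Section 4 treats the unitary limit, and sections 5 and 6 treat large $N$. The numerical constants used in section 4 are derived in Appendix A.

\section{Formulation of the main results}

If $r_{12},r_{13}\le a/2$, then $R_{\{1,2,3\}}\le a$. Therefore
\begin{equation}\label{match}
\text{in $\Omega_N$ each particle has at most one other particle within distance $a/2$.}
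\end{equation}
Choose $f$ such that $rf(r)$ is positive and $C^{1,1}$ on $[0,\infty)$, $(rf)'(0)=\gamma\,(rf)(0)$, and $f=1$ for $r\ge a/2$. Put
\[
v=(rf)''/(rf),\qquad J=\prod_{i<j}f(r_{ij}).
\]
The function $v$ is bounded and $J$ satisfies \eqref{bc}. By \eqref{match}, $\frac12\Delta J=\sum_{i<j}v(r_{ij})J$ in $\Omega_N$ off the coincidence hyperplanes, with no cross terms. This leads to the definition
\begin{equation}\label{Q}
Q_N[J\phi]=\int_{\Omega_N}J^2\Big(\tfrac12|\nabla\phi|^2-\sum_{i<j}v(r_{ij})|\phi|^2\Big),\qquad \phi\in\Lip(\Omega_N),
\end{equation}
where $\Lip$ denotes Lipschitz functions of compact support. Unless otherwise stated the center of mass is removed: functions are translation invariant, and supports and integrals refer to the variables $x_j-x_1$. The Hilbert space is the symmetric subspace of $L^2(\Omega_N)$.

\begin{theorem}[The $N$-body Hamiltonian]\label{thm1}
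Let $N\ge2$, $a>0$ and $\alpha\in\R$.

\noindent(i) The form $Q_N$ is independent of $f$, closable and bounded from below. It defines a self-adjoint operator $H_N$, and $H_3$ is the Hamiltonian $H_{D,\alpha}$ of \cite{FFT}.

\noindent(ii) The energy $E_N=E_N(\alpha):=\inf\sigma(H_N)$ satisfies $-\lfloor N/2\rfloor\sup v\le E_N\le0$, and $E_N/N$ converges as $N\to\infty$. For $\alpha=0$ one has $E_N\ge-2.88\,N/a^2$.

\noindent(iii) With $E_1:=0$, one has $\inf\sigma_{\rm ess}(H_N)=\Sigma_N:=\min_{0<k<N}(E_k+E_{N-k})$.
\end{theorem}

\begin{theorem}[The unitary limit]\label{thm2}
Let $\alpha=0$, and let $t_1>t_2>\dots$ be the positive zeros of the Macdonald function $K_{is_0}$.

\noindent(i) The negative spectrum of $H_3$ consists exactly of the eigenvalues $-t_n^2/a^2$, and each is simple. The rest of the spectrum is $[0,\infty)$ and is purely absolutely continuous.

\noindent(ii) One has $E_4<E_3=\Sigma_4$. Thus $H_4$ has an eigenvalue below its essential spectrum.

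\noindent(iii) The operators $H_4$ and $H_5$ have finitely many eigenvalues below their essential spectra.
\end{theorem}

That the numbers $-t_n^2/a^2$ are eigenvalues, with $t_{n+1}^2/t_n^2\to e^{-2\pi/s_0}$, is the result of \cite{FFT}. By (i), the geometrical law holds for the complete sequence of eigenvalues.

To state the last result, we define the binding threshold $\alpha_N=\sup\{\alpha:E_N(\alpha)<0\}$ and, for real $u\in H^1(\R^3)$,
\[
\F[u]=\int_{\R^3}\Big(\tfrac12|\nabla u|^2-2\pi u^4+\bb\,u^6\Big),\qquad \bb=\tfrac{\sqrt3}{4}\pi^3,\qquad I(m)=\inf_{\|u\|_2^2\le m}\F[u].
\]
We shall see that $m_*:=\sup\{m:I(m)=0\}$ is positive and finite.

\begin{theorem}[Clusters of arbitrary size]\label{thm3}
(i) $\displaystyle\lim_{N\to\infty}4\pi a\,\alpha_N/\sqrt N=m_*^{-1/2}$.

\noindent(ii) Let $0<\varepsilon<1$. For every sufficiently large $N$ one has $\alpha_{N-1}<\alpha_N$, and $E_N<\Sigma_N$ for all $\alpha\in[\varepsilon\alpha_N,\alpha_N)$.
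\end{theorem}

In particular, for $\alpha_{N-1}\le\alpha<\alpha_N$ the operator $H_N$ has a negative eigenvalue, while $H_k\ge0$ for all $k<N$.

\section{Analysis of the quadratic form}

In the next lemma, $r_{ij}$ varies with the midpoint of $x_i,x_j$ and the other particles fixed.

\begin{lemma}\label{green}
Let $G$ be real, with $G/J$ locally Lipschitz in $\Omega_N$. Assume that off the hyperplanes $G$ is locally $C^{1,1}$ and $-\frac12\Delta G=\mathcal VG$, with $\mathcal V\in L^\infty_{\rm loc}(\Omega_N)$. Assume also that, at almost every point of $\{x_i=x_j\}$, $r_{ij}G\to A_{ij}$ and the spherical mean of $\partial_{r_{ij}}(r_{ij}G)$ tends to $B_{ij}$. Then, for $U\in\Lip(\Omega_N)$,
\begin{equation}\label{gs}
Q_N[GU]=\int G^2\big(\tfrac12|\nabla U|^2+\mathcal V|U|^2\big)-4\pi\sum_{i<j}\int_{x_i=x_j}A_{ij}(B_{ij}-\gamma A_{ij})|U|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega^\epsilon$ be the part of $\Omega_N$ where all $r_{ij}>\epsilon$. Give its face $r_{ij}=\epsilon$ the measure $\epsilon^2d\hat r_{ij}$ times Lebesgue measure in the other variables, and set
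\[
Q^\epsilon[\psi]=\tfrac12\int_{\Omega^\epsilon}|\nabla\psi|^2-(\epsilon^{-1}-\gamma)\sum_{i<j}\int_{r_{ij}=\epsilon}|\psi|^2 .
\]
By Green's formula, $Q^\epsilon[GU]$ is the first integral in \eqref{gs}, restricted to $\Omega^\epsilon$, minus the integrals over the faces of
$\epsilon^{-2}|U|^2\,rG\,\big(\partial_r(rG)-\gamma rG\big)$, where $r=r_{ij}$. Both $rG$ and $\partial_r(rG)$ are locally bounded by $CJ/f(r)$. By dominated convergence, $Q^\epsilon[GU]$ tends to the right side of \eqref{gs}. The case $G=J$ shows that $\lim Q^\epsilon=Q_N$ on $J\cdot\Lip(\Omega_N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{1) The form.} The quotient of two admissible functions $f$ is Lipschitz, even for different $\gamma$. So the domain in \eqref{Q} is independent of $f$ and $\alpha$. Since $Q_N=\lim Q^\epsilon$, the form is independent of $f$, and affine and nondecreasing in $\alpha$. It is closable because $J^2$ is locally integrable and $\inf J>0$.

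The lower bound follows from \eqref{match}. It implies that $E_N(\alpha)$ is finite, concave, nondecreasing and continuous. For $\alpha=0$ take $f$ proportional to $\cosh(kr)/r$ on $(0,a/2]$, with $(ka/2)\tanh(ka/2)=1$. Then $v\le k^2<5.76/a^2$.

Replacing $\phi$ by $(\sum_\pi|\phi\circ\pi|^2)^{1/2}$, where $\pi$ runs over permutations, does not increase the Rayleigh quotient. Hence $E_N$ is also the infimum without symmetry. It is likewise unchanged if the center of mass is retained.

\emph{2) Local compactness.} Near a hyperplane $r^2f^2$ is comparable to $1$. The Sobolev inequality in the variable $r_{ij}$ therefore bounds $\int_{r_{ij}<\epsilon}|\psi|^2$ by $C\epsilon$ times the squared form norm. Together with Rellich's theorem away from the hyperplanes, this shows that restriction to a bounded set is compact from the form domain to $L^2$.

\emph{3) The essential spectrum.} Where groups of particles are more than $a$ apart, $Q_N$ is the sum of the forms of the groups and of their relative kinetic energy. Products of trial states, moved apart and symmetrized, give $E_N\le\inf\sigma_{\rm ess}\le\Sigma_N$. Thus $E_N$ is subadditive, which completes (ii).

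Conversely, take a partition $\sum j^2=1$ with gradients $O(1/\Lambda)$, in which one function has bounded support and each of the others is supported where two complementary groups are at distance at least $c\Lambda$. The IMS localization formula holds for \eqref{Q}. With step 2 it gives $\inf\sigma_{\rm ess}\ge\Sigma_N-C\Lambda^{-2}$, with or without symmetry. This proves (iii).

\emph{4) The case $N=3$.} We use the following facts from \cite[section 2 and Lemma 4.1]{FFT}. Let $H_D$ be the Dirichlet Laplacian in $\Omega_3$, and $G^\lambda\xi$ the potential of $H_D+\lambda$ generated by the charge $\xi$ on the three hyperplanes. The form domain of $H_{D,\alpha}$ consists of the functions $\psi=\varphi+G^\lambda\xi$ with $\varphi\in H^1_0$ symmetric and $\xi\in H^{1/2}_{00}(\{|y|>a\})$. The form norm is bounded by a constant times the sum of these two norms. If $\varphi\in{\rm dom}H_D$, $\xi\in C_c^\infty$ and $\psi$ satisfies \eqref{bc}, then $\psi\in{\rm dom}H_{D,\alpha}$ and $(H_{D,\alpha}+\lambda)\psi=(H_D+\lambda)\varphi$.

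Take $f$ smooth and proportional to $1/r+\gamma$ near $0$, and let $\phi\in C_c^\infty(\Omega_3)$ be symmetric. Its gradient in $x_i-x_j$ is $O(r_{ij})$. Hence $J\phi$ satisfies \eqref{bc}, and $h=(-\frac12\Delta+\lambda)(J\phi)$, computed off the hyperplanes, is in $L^2$. Green's formula gives $J\phi=(H_D+\lambda)^{-1}h+G^\lambda\xi$ with $\xi=4\pi A_{12}\in C_c^\infty$. So $(H_{D,\alpha}+\lambda)J\phi=h$, and the two forms agree on such functions.

These functions are a core for $Q_3$, by mollification. They are also a form core for $H_{D,\alpha}$. Indeed, they realize every charge in $C_c^\infty$, which is dense in $H^{1/2}_{00}$. Those vanishing near the hyperplanes are dense in symmetric $H_0^1$, since the hyperplanes have codimension three.
\end{proof}

The next lemma is the usual geometric criterion for a finite discrete spectrum, see e.g.\ \cite{Si}.

\begin{lemma}\label{finite}
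If $E_{k_1}+\dots+E_{k_p}>\Sigma_N$ whenever $k_1+\dots+k_p=N$ and $p\ge3$, then $H_N$ has finitely many eigenvalues below $\Sigma_N$.
\end{lemma}

\begin{proof}
On the unit sphere of configuration space, the configurations with exactly two distinct positions form finitely many disjoint two-spheres. Take a homogeneous IMS partition with one function equal to $1$ near each of them and supported close to it. Choose the other functions so that at least three groups are separated on each support. Combine this with a logarithmic radial partition $\chi_0^2+\chi_1^2=1$, where $\chi_0$ has bounded support, $\chi_0=1$ for $|X|\le\Lambda$, and $|\nabla\chi_0|^2+|\nabla\chi_1|^2\le\delta|X|^{-2}$.

For large $\Lambda$, every exterior piece whose groups have total energy above $\Sigma_N$ absorbs its localization error. In a remaining piece there are two groups, with internal variables $x$ and relative position $y$. By the hypothesis and step 3 above, $\Sigma_N$ is an isolated eigenvalue of the internal operator, with finite-rank projection $P$. The localization error is at most $C|y|^{-2}(\delta+\one_{|x|\ge c|y|})$. On the range of $1-P$ it is absorbed by the spectral gap. On the range of $P$ it is absorbed by Hardy's inequality in $y$, for $\delta$ small and $\Lambda$ large, since $\|\one_{|x|\ge c|y|}P\|\to0$ as $|y|\to\infty$.

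Thus $Q_N[\psi]-\Sigma_N\|\psi\|^2\ge Q_N[\chi_0\psi]-C\|\chi_0\psi\|^2$. By local compactness the right side is nonnegative on a subspace of finite codimension.
\end{proof}

\section{Trimers and the tetramer in the unitary limit}

In this section $\alpha=0$. From now on we scale to $a=1$. For three particles put $x=x_2-x_1$ and $y=\frac2{\sqrt3}(x_3-\frac{x_1+x_2}2)$, and write $|x|=R\sin\omega$, $|y|=R\cos\omega$. Then $-\frac12\Delta=-\Delta_x-\Delta_y$ and
\[
dx_2\,dx_3=c_0\,R^5\sin^2\!\omega\cos^2\!\omega\;dR\,d\omega\,d\hat x\,d\hat y,\qquad c_0=(\sqrt3/2)^3 .
\]
We write $\omega_p,\hat y_p$ for the analogous variables attached to the pair $p$.

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Lemma \ref{green}, with the homogeneous function $G=\prod_{i<j} f(r_{ij}/R)$, separates the variables:
\[
Q_3[\psi]=c_0\int_1^\infty\Big(\|\partial_R\psi\|^2_{L^2(\mathbb S^5)}+R^{-2}q[\psi(R\,\cdot)]\Big)R^5dR .
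\]
Here $q$ is the analogue of \eqref{Q} on symmetric functions on $\mathbb S^5$. As in step 2 above, its closure has compact resolvent, and the trace $\xi_u=\lim_{\omega\to0}u\sin\omega\in L^2(\mathbb S^2)$ is continuous in the form norm.

Suppose that $w$ is symmetric, has the regularity required in Lemma \ref{green}, solves $-\Delta_{\mathbb S^5}w=\mu w$ off the hyperplanes, and has regular part $B_w$ at $\omega=0$. The same Green computation gives, for $u$ in the form domain,
\begin{equation}\label{ang}
q[u,w]=\mu\langle u,w\rangle-12\pi\langle\xi_u,B_w\rangle .
\end{equation}
Let $u$ be an eigenfunction with eigenvalue $-4-s^2$, $s>0$. If $\xi_u=0$, then taking for $w$ the symmetric spherical harmonics on $\mathbb S^5$ gives $u=0$. So $\xi_u$ determines $u$. Next take
\[
w=\sum_p\frac{\varphi_l(\omega_p)}{\sin\omega_p\cos\omega_p}\,Y(\hat y_p),\qquad
\varphi_l''=\Big(s^2+\frac{l(l+1)}{\cos^2\omega}\Big)\varphi_l,\qquad \varphi_l(\tfrac\pi2)=0,
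\]
where $Y$ is a spherical harmonic of degree $l$ and $\varphi_l>0$ on $[0,\frac\pi2)$. Then $\mu=-4-s^2$ and $B_w=D_lY$, with
\[
D_l=\varphi_l'(0)+\tfrac8{\sqrt3}(-1)^l\varphi_l(\tfrac\pi3).
\]
Hence \eqref{ang} gives $D_l\langle\xi_u,Y\rangle=0$.

For $l\ge1$ the function $e^{-\sqrt2\omega}(\varphi_l'+\sqrt2\varphi_l)$ increases and vanishes at $\frac\pi2$. So $\varphi_l'\le-\sqrt2\varphi_l$, and
$D_l\le\varphi_l(0)\big(-\sqrt2+\frac8{\sqrt3}e^{-\sqrt2\pi/3}\big)<0$.
For $l=0$ the equation $D_0=0$ is \eqref{s0}. Therefore the only eigenvalue below $-4$ is $-4-s_0^2$. It is simple, with eigenfunction
\[
\Theta=\sum_p\frac{\sinh\big(s_0(\frac\pi2-\omega_p)\big)}{\sinh(\frac{\pi s_0}2)\,\sin\omega_p\cos\omega_p}.
\]

Now $H_3$ is the direct sum, over the eigenvalues $\nu$ of $q$, of the Dirichlet operators $-\partial_R^2+(\nu+\frac{15}4)R^{-2}$ on $(1,\infty)$. For $\nu\ge-4$ they are nonnegative by Hardy's inequality. For $\nu=-4-s_0^2$ the decaying solution at energy $-t^2$ is $\sqrt R\,K_{is_0}(tR)$, which gives the stated eigenvalues. The potentials are integrable, so the positive spectrum is purely absolutely continuous. Finally, no zero-energy solution vanishing at $R=1$ is square integrable.
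\end{proof}

Put $\kappa=t_1$, $K=K_{is_0}$ and $k(R)=K(\kappa R)\one_{R>1}$. The lowest trimer is $\Psi=R^{-2}k(R)\Theta\ge0$, and $E_3=-\kappa^2$. As $x_3\to x_1$,
\[
\Psi=\frac{A(r_{12})}{r_{13}}+o(1),\qquad A(r)=\frac{k(R')}{R'},\qquad R'=\frac{2r}{\sqrt3},
\]
where $r_{12}$ is measured from the midpoint of the pair. By convexity, $\sinh(s_0(\frac\pi2-\omega))\le\sinh(\frac{\pi s_0}2)\cos\omega$. Hence
\begin{equation}\label{Psib}
\Psi\le\frac{k(R)}R\Big(\frac1{r_{12}}+\frac1{r_{13}}+\frac1{r_{23}}\Big).
\end{equation}
Let $\varphi(\omega)$ be $\sin\omega\cos\omega$ times the mean of $\Theta$ over $\hat x,\hat y$. It is continuous, solves $\varphi''=s_0^2\varphi$ for $\omega\ne\frac\pi3$, and satisfies $\varphi(0)=1$, $\varphi'(0)=\varphi(\frac\pi2)=0$. In particular $\varphi=\cosh(s_0\omega)\ge1$ on $[0,\frac\pi3]$.

We shall use the following bounds from Appendix A, where $I_j=\int_0^\infty t^jK^2dt$ and $\mathsf n=(16\pi^2)^{-1}\int_{\mathbb S^5}\Theta^2$:
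\begin{equation}\label{num}
\begin{gathered}
0.065<\kappa<0.066,\qquad |K(t)|\le\min\big(0.55,\sqrt{\pi/2t}\;e^{-t}\big),\qquad k(R)^2\le0.269\log^2\!R,\\
0.635\le\int_{1.1\kappa}^\infty K\le0.661,\qquad I_0\le0.2088,\quad I_1\le0.1342,\quad I_2\le0.1318,\quad \mathsf n\le2.21 .
\end{gathered}
\end{equation}
Note that $\|\Psi\|^2\le16\pi^2c_0\,\mathsf nI_1\kappa^{-2}$ and $\|A\|^2_{L^2(\R^3)}\le4\pi c_0I_0/\kappa$.

\begin{proof}[Proof of Theorem \ref{thm2}(ii) and (iii)]
Lemma \ref{green} with $G=1/r_{12}$ gives $E_2=0$, so $\Sigma_4=E_3$. For four particles let $S=\sum_T\Psi_T$, where $\Psi_T$ is the trimer function of the triple $T$. In $\Omega_4$, off the hyperplanes, $-\frac12\Delta S=-\kappa^2S$. At $x_4=x_1$ the singular coefficient of $S$ is $A(r_{12})+A(r_{13})$, and its regular part is $2\Psi(x_1,x_2,x_3)$. For symmetric real $U\in\Lip(\Omega_4)$, summing over the six pairs in Lemma \ref{green} gives
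\begin{equation}\label{rgm}
Q_4[SU]-E_3\|SU\|^2=\tfrac12\int S^2|\nabla U|^2-96\pi\int\Psi\,A(r_{12})\,U^2\big|_{x_4=x_1}\,dx_2\,dx_3 .
\end{equation}

The four-body hyper-radius is given by $\mathcal R^2=\frac12\sum_{i<j}r_{ij}^2=R_T^2+\frac32|x_m-c_T|^2$, where $m\notin T$. We choose
\[
u(\mathcal R)=\big(1+\tfrac4{25}\kappa^2\mathcal R^2\big)^{-1/2},\qquad
U=\min\Big\{u,\ \min_T\frac{R_T-1}{\delta u^3}\Big\},\qquad\delta=0.1 .
\]
Since $(U-\epsilon)_+\in\Lip(\Omega_4)$, it suffices to show that the right side of \eqref{rgm} is negative for this $U$. We have $|u'|\le\kappa u/5$, and therefore
\begin{equation}\label{gradU}
\tfrac12|\nabla U|^2\le u'^2+1.01\sum_T\delta^{-2}u^{-6}\one_{\mathcal L_T},\qquad \mathcal L_T=\{0<R_T-1<\delta u^4\}.
\end{equation}
We measure all terms in the unit $\mathcal U=16\pi^2c_0\kappa^{-3}$.

\emph{1) The term $\int S^2u'^2$.} For a fixed triple,
\[
\int u'^2dx_m\le4\pi(\tfrac23)^{3/2}\int_0^\infty u'^2\mathcal R^2d\mathcal R=4\pi(\tfrac23)^{3/2}\cdot\frac{3\pi}{16}\cdot\frac5{2\kappa}\le\frac{10.08}\kappa .
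\]
So the four diagonal terms of $S^2$ contribute at most $4\cdot10.08\,\mathsf nI_1\,\mathcal U\le12\,\mathcal U$.

The off-diagonal terms contribute at most $12\sup u'^2\,\|g\|^2_{L^2(\R^3)}$, where $g(r_{12})=\int\Psi\,dx_3$. The extension of $\Psi$ by zero is a subsolution across $R=1$. Integrating its equation over $x_3$ gives $(-\Delta+\kappa^2)g\le8\pi A$ for $r>0$. Also $(rg)'(0)=0$, because $\varphi'(0)=0$. Multiplying by $g$ and integrating, we obtain $\|g\|\le8\pi\kappa^{-2}\|A\|$. Since $\sup u'^2=\frac4{27}\cdot\frac4{25}\kappa^2$, these terms contribute at most $12\cdot\frac{16}{675}\cdot16\pi I_0\,\mathcal U\le3\,\mathcal U$.

\emph{2) The layers.} Let $T=\{1,2,3\}$. We first treat $\Psi_T$. Since $R\log^2R\le(R-1)^2$,
\[
\int_{R<1+h}\Psi^2\le16\pi^2c_0\,\mathsf n\cdot0.269\,h^3/3 .
\]
Fix $z=x_4-c_T$, and let $u_0$ be the value of $u$ at $R_T=1$. In the layer $e^{-0.002}u_0\le u\le u_0$. Moreover $\int u_0^6\,dz\le4\pi(\frac23)^{3/2}\frac\pi{16}(\frac5{2\kappa})^3\le21\kappa^{-3}$. Thus
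\begin{equation}\label{own}
1.01\int_{\mathcal L_T}\delta^{-2}u^{-6}\Psi_T^2\le1.05\cdot\frac{0.269\,\mathsf n}3\cdot21\,\delta\;\mathcal U\le0.44\,\mathcal U .
\end{equation}

Next we treat $\Psi_{\{1,2,4\}}$, writing $R=R_{\{1,2,4\}}$ and $r=r_{12}$. For $R_T\le1.1$ we have $|x_4-c_T|\le\frac{\sqrt3}2(R+\frac13R_T)$. Hence $\mathcal R^2\le\frac54R^2+2.73$ and
\[
u^{-2}\le p(R):=1.01+0.2\kappa^2R^2 .
\]
By \eqref{num}, $k\sqrt p/R\le\min(0.2,\,0.61/R)$. Using $R\ge r_{14}$ in the second integral below, we find
\[
\int\frac{k^2p}{R^2}\,dx_4\le\frac{4\pi c_0}\kappa(1.01I_0+0.2I_2)\le5.5^2,\qquad
\int\frac{k^2p}{R^2r_{14}^2}\,dx_4\le8\pi\cdot0.2\cdot0.61\le1.8^2 .
\]
Then \eqref{Psib} and Minkowski's inequality give
\begin{equation}\label{pair}
\int\Psi_{\{1,2,4\}}^2\,p\,dx_4\le(5.5/r+3.6)^2 .
\end{equation}

Now fix $x_1,x_2,x_4$ and move $x_3$ along a ray from the midpoint of $x_1,x_2$. We have $dx_3=c_0R_T(R_T^2-r^2)^{1/2}dR_T\,d\hat y$. While $1\le R_T\le1.1$, the variable $|y|$ changes by at most $0.46$. So $\mathcal R$ changes by at most $0.57$, and $u^4$ by a factor at most $1.031$. Along the ray, therefore, $1.01\int\delta^{-2}u^{-6}\one_{\mathcal L_T}dR_T\le1.05\,p/\delta$. The three terms of $S-\Psi_T$ are equivalent by symmetry, and we obtain
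\begin{equation}\label{other}
1.01\int_{\mathcal L_T}\delta^{-2}u^{-6}(S-\Psi_T)^2\le\frac{9\cdot1.05\cdot1.1}{\delta}\,\kappa^3\,\mathcal U\int_0^{1.1}(5.5+3.6r)^2\sqrt{1.21-r^2}\,dr\le1.5\,\mathcal U ,
\end{equation}
the last integral being smaller than $50.1$. Combining step 1 with \eqref{gradU}, \eqref{own} and \eqref{other},
\begin{equation}\label{cost}
\tfrac12\int S^2|\nabla U|^2\le\Big(15+4\big(\sqrt{0.44}+\sqrt{1.5}\,\big)^2\Big)\mathcal U\le29.3\,\mathcal U .
\end{equation}

\emph{3) The contact term.} At $x_4=x_1$ the four triples have hyper-radii $R$, $R$, $R'=\frac2{\sqrt3}r_{12}$ and $\frac2{\sqrt3}r_{13}$, where now $R=R_{\{1,2,3\}}$. Hence
\[
U^2\ge u^2\,\one_{1.1\le R'\le R}-\one_{r_{13}<1}.
\]
By \eqref{pair}, $\int_{r_{13}<1}\Psi^2\le684$. The Cauchy--Schwarz inequality then bounds the contribution of $\one_{r_{13}<1}$ by $96\pi\big(684\cdot\frac{4\pi}3\|A\|^2\big)^{1/2}\le0.3\,\mathcal U$.

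Averaging $\mathcal R^2$ over the exchange of particles $1$ and $2$ gives $\frac98R^2+\frac14r_{12}^2$, which is at most $\frac{21}{16}R^2$ for $R'\le R$. Since $u^2$ is convex in $\mathcal R^2$, we may replace it by $(1+0.21\kappa^2R^2)^{-1}$ in a lower bound. The condition $R'\le R$ means $\omega\le\frac\pi3$, where $\varphi\ge1$. Changing variable from $\omega$ to $R'$, the main contribution is at least
\[
72\pi\,\mathcal U\int_{1.1\kappa}^\infty w(t)\,M(t)\,M'(t)\,dt,\qquad w(t)=\frac t{1+0.21t^2},\qquad M(t)=\int_{1.1\kappa}^tK .
\]
By \eqref{num}, $t\ge0.0715+M(t)/0.55$. The function $w$ increases on $[0,1.226]$, is at least $w(1.226)$ on $[1.226,3.88]$, and satisfies $w'\ge-\frac18$. Taking $M$ as the integration variable, we see that the integral is at least
\[
0.55^2\int_{0.0715}^{1.226}\frac{t\,(t-0.0715)}{1+0.21t^2}\,dt-\frac{0.661}8\int_{3.88}^\infty(t-3.88)\sqrt{\frac\pi{2t}}\,e^{-t}dt\ \ge\ 0.1428-0.0011 .
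\]
So the contact term in \eqref{rgm} is at least $(72\pi\cdot0.1417-0.3)\,\mathcal U\ge31.7\,\mathcal U$. Comparison with \eqref{cost} proves (ii).

For (iii) we apply Lemma \ref{finite}. Splitting four particles into at least three groups gives energy $0>\Sigma_4$. Splitting five particles in this way gives at least $E_3>E_4=\Sigma_5$.
\end{proof}

\section{Energy estimates for large $\alpha$}

In this section and the next, $\gamma$ is large, the center of mass is retained and no symmetry is imposed. The auxiliary notation of section 4 is discarded. We take $f=1+\zeta(r)/(\gamma r)$, where $\zeta$ is smooth and nonincreasing, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Then
\begin{equation}\label{v}
\gamma v=\zeta''/r+O(\gamma^{-1})\one_{r\le1/2},\qquad\int_{\R^3}\zeta''/r=4\pi .
\end{equation}
A \emph{state} is a normalized $\psi=J\phi$ with real $\phi\in\Lip(\Omega_N)$. Expectation and probability with respect to $\psi^2$ are denoted by $\langle\cdot\rangle$ and $\mathbb P$. For a family $S=(S_i)_{i\le N}$ we put $\|S\|^2=\langle\sum_iS_i^2\rangle$. Let
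\[
\T=\int J^2|\nabla\phi|^2,\qquad\E=\T+N\gamma^{-2},\qquad\sigma_i=\sum_{j\ne i}\frac{\one_{r_{ij}<1/2}}{1+\gamma r_{ij}} .
\]
Let $n_2(s)$ count the pairs with $r_{ij}\le s$, $n_3(s)$ the triples with $R_T\le s$, and $N_i(s)$ the other particles within distance $s$ of $x_i$. In $\Omega_N$ one has $N_i(s)\le C_s$. Constants are independent of $N,\gamma,\psi$, and $o(\E)$ denotes a quantity bounded by $\epsilon(\gamma)\E$ with $\epsilon(\gamma)\to0$.

\begin{lemma}\label{hardy}
For $z\in\R^3$ and fixed $x_j$, $j\neq i$,
\begin{equation}\label{H1}
\int\frac{\psi^2\,dx_i}{(1+|x_i-z|)^2}\le C\int J^2|\nabla_i\phi|^2dx_i .
\end{equation}
Moreover, for $s\ge1$,
\begin{equation}\label{H2}
\|\sigma\|^2\le C\gamma^{-2}\big(\T+\av{n_2(1)}\big),\qquad\av{n_3(s)}\le Cs^6\,\T .
\end{equation}
\end{lemma}

\begin{proof}
Let $J_{\hat i}\le J$ be the product of the factors of $J$ not involving $x_i$. Where $r_{ij}<\frac12$, we have $\sigma_iJ\le J_{\hat i}/(\gamma r_{ij})$. Hardy's inequality in the balls $|x_i-x_j|<\frac12$, together with \eqref{match}, gives the bound on $\sigma$. Similarly, for every cube $\Lambda$ of side at least $\frac13$,
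\begin{equation}\label{cube}
\int_\Lambda J^2\phi^2dx_i\le C\int_\Lambda J_{\hat i}^2\big(\phi^2+|\nabla_i\phi|^2\big)dx_i .
\end{equation}
To see this, apply Hardy's inequality in subcubes of side between $\frac13$ and $1$; each is near a bounded number of particles. Now \eqref{H1} follows from \eqref{cube} on unit cubes and Hardy's inequality in $\R^3$.

Let the particles of a triple $T$ range over a cube $\Lambda$ of side $s\ge\frac13$, the others being fixed. Contraction towards $c_T$ by a factor $t$ preserves $\Lambda^3$ and has Jacobian $t^6$. For $t=1/(3s)$ it maps $\Lambda^3$ into the hard core. Hence, in $L^2(\Lambda^3)$,
\[
\|\phi\|\le Cs\int_{1/(3s)}^1t^{-3}dt\;\|\nabla_T\phi\|\le Cs^3\|\nabla_T\phi\| .
\]
Removing the three particles from $J$ one after another as in \eqref{cube}, we get
\begin{equation}\label{excl}
\int_{\Lambda^3}J^2\phi^2\le Cs^6\int_{\Lambda^3}J^2|\nabla_T\phi|^2 .
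\end{equation}
For $s<\frac13$ this is trivial, since $\phi=0$ on $\Lambda^3$.

Take a grid of side $4s$ and fix the cube containing each particle. Divide a cube holding $n\ge3$ particles into $k^3$ subcubes, with $k=\max(1,\lfloor(n/4)^{1/3}\rfloor)$, and fix the subcube containing each particle. There are at least $n/6$ disjoint triples, each within one subcube. Summing \eqref{excl} over these triples and over all assignments gives $\langle\sum n^3\one_{n\ge3}\rangle\le Cs^6\T$, the sum being over cubes. Averaging over translations of the grid bounds $n_3(s)$.
\end{proof}

Since $\sum_iN_i(s)(N_i(s)-1)\le6n_3(2s)$, we deduce
\begin{equation}\label{Ns}
\|N(s)\|\le Cs^3\T^{1/2}+C\min\big(N,\langle n_2(s)\rangle\big)^{1/2}.
\end{equation}
Let $W=(W_i)$ be a Lipschitz vector field such that $|W_i-W_j|\le r_{ij}S_i$ whenever $r_{ij}<\frac12$. As $r|f'|/f\le C/(1+\gamma r)$, we have $|W\cdot\nabla\log J|\le C\sum_i\sigma_iS_i$. Integration by parts produces no boundary terms on the hyperplanes and gives
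\begin{equation}\label{ibp}
\Big|\tfrac12\av{\dv W}+\int J^2\phi\,\nabla\phi\cdot W\Big|\le C\|\sigma\|\,\|S\| .
\end{equation}

We now introduce the scales
\[
\lambda=\log\gamma,\qquad\ell=(\lambda\gamma)^{1/3},\qquad L=\gamma/\lambda,\qquad\tau=(\lambda\gamma)^{-1}.
\]
Let $\chi_\ell=\ell^{-3}\chi_1(\cdot/\ell)$ be a smooth radial probability density supported in $|x|\le\ell$. Let $\eta_L$ be the probability density proportional to $(1+|x|^2/L^2)^{-4}$, and $\eta=\eta_L*\chi_\ell$. Then $|\nabla^k\eta|\le CL^{-k}\eta$ for $k=1,2$. To each configuration we associate the densities
\[
\rho_\ell=\sum_i\chi_\ell(\cdot-x_i),\qquad\rho=\eta_L*\rho_\ell .
\]
Put $p_L(r)=L^{-3}(1+r/L)^{-7}$. From \eqref{Ns} and a dyadic decomposition,
\begin{equation}\label{dens}
\av{\textstyle\int\rho^3}\le\av{\textstyle\int\rho_\ell^3}\le C\E,\qquad\av{\textstyle\sum_{i,j}p_L(r_{ij})}\le C(N\E)^{1/2}\le C\gamma\E .
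\end{equation}

\begin{lemma}\label{spread}
Let $w_L(r)=(1+r)^{-7/2}(1+r/L)^{-7}$. Let $k$ be continuous and radial, with $\int_{\R^3}k=0$ and $|k|\le w_L+p_L$. If $|G|\le1$ and $|\nabla G|\le1/\gamma$ on $\R^3$, then
\[
\Big|\av{\textstyle\sum_{i\ne j}G(x_i)k(r_{ij})}\Big|\le CL\E .
\]
Moreover $\langle n_2(s)\rangle\le C_s\gamma\E$ and $\|\sigma\|^2\le C\E/\gamma$.
\end{lemma}

\begin{proof}
The radial field $Z$ with $\dv Z=k$ satisfies $|Z|+|\nabla Z|\le C(1+r)^{-2}(1+r/L)^{-4}$. Put
\[
W_i=G(x_i)\sum_{j\ne i}Z(x_i-x_j),\qquad S_i=C\sum_{j\ne i}(1+r_{ij})^{-2}(1+r_{ij}/L)^{-4},
\]
and $P=\langle\sum_{i\ne j}w_L(r_{ij})\rangle$. Summing \eqref{Ns} over dyadic $s$, with $\langle n_2(s)\rangle\le P/w_L(s)$, gives $\|S\|\le C(L\T^{1/2}+P^{1/2})$. Since $n_2(1)\le CN$, we have $\|\sigma\|^2\le C\E$. The term of $\dv W$ containing $\nabla G$ has expectation at most $\gamma^{-1}N^{1/2}\|S\|$. So \eqref{ibp} yields
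\[
\Big|\av{\textstyle\sum_{i\ne j}G(x_i)k(r_{ij})}\Big|\le C\E^{1/2}\big(L\T^{1/2}+P^{1/2}\big).
\]
Apply this with $G=1$ and $k$ a multiple of $w_L-cp_L$, where $c$ makes the integral vanish. With \eqref{dens} we obtain $P\le C\gamma\E$. All the assertions follow, the last one by \eqref{H2}.
\end{proof}

Define $u=\min\big(\sqrt{\rho+\tau}-\sqrt\tau,\sqrt{\lambda/\gamma}\,\big)$, and rescale: $\tilde\rho(x)=\gamma\rho(\gamma x)$ and $\tilde u(x)=\gamma^{1/2}u(\gamma x)$. Then $\|\tilde u\|_2^2\le N/\gamma^2$.

\begin{proposition}\label{lower}
Every state satisfies $\E\le C\big(Q_N[\psi]_++N\gamma^{-2}\big)$ and
\[
Q_N[\psi]\ge\av{\F[\tilde u]}-o(\E),\qquad\av{\|\tilde\rho-\tilde u^2\|_2^2}=o(\E).
\]
\end{proposition}

\begin{proof}
\emph{1) The attraction.} By \eqref{v} and Lemma \ref{spread}, applied to a multiple of $\zeta''/r-4\pi\,\eta*\eta$,
\begin{equation}\label{attr}
Q_N[\psi]\ge\tfrac12\T-\tfrac{2\pi}\gamma\av{\textstyle\int\rho^2}-o(\E).
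\end{equation}
By \eqref{dens}, $\langle\int\rho^2\rangle\le C(N\E)^{1/2}$. This gives the bound on $\E$. Next, $0\le\rho-u^2\le2\sqrt{\tau\rho}+\rho\one_{\rho>\lambda/\gamma}$, so
\begin{equation}\label{trunc}
\gamma^{-1}(\rho-u^2)^2\le\gamma^{-1}(\rho^2-u^4)\le C\lambda^{-1/2}\big(\gamma^{-2}\rho+\rho^3\big).
\end{equation}
This gives the last assertion. It remains to prove
\begin{equation}\label{goal}
\tfrac12\T\ge\av{\textstyle\int\big(\frac12|\nabla u|^2+\bb u^6\big)}-o(\E).
\end{equation}
Completing the square and using \eqref{ibp}, we have
\begin{equation}\label{sq}
\tfrac12\T\ge-\tfrac12\av{\dv W+|W|^2}-C\|\sigma\|\,\|S\| .
\end{equation}
We shall take $W=W'+W''$, one field for each term of \eqref{goal}.

\emph{2) The gradient term.} Let $Y=\frac12\nabla\rho/(\rho+\tau)$ and $W'_i=(\eta*Y)(x_i)$. Then $|W_i'|\le C/L$, and we may take $S'_i=C/L$. The dependence of $Y$ on the configuration contributes at most $CNL^{-5}/\tau=o(\E)$ to $\dv W'$. By Jensen's inequality $|W'|^2\le\int\rho|Y|^2$. Thus, up to $o(\E)$,
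\[
-\tfrac12\big(\dv W'+|W'|^2\big)\ge\tfrac12\int\big(\nabla\rho\cdot Y-\rho|Y|^2\big)\ge\int\frac{|\nabla\rho|^2}{8(\rho+\tau)}\ge\tfrac12\int|\nabla u|^2 .
\]

\emph{3) The field of one triple.} The function $g=1+\lambda^{-1}-R_T^{-4}$ is harmonic. Let $\zeta_\ell(R)=\zeta(R/4\ell)$, and put $Z^0=\zeta_\ell(R_T)\nabla\log g$ for $R_T\ge1$. Extend it radially and in a Lipschitz way into the core. For $R_T>1$,
\[
-\tfrac12\big(\dv Z^0+|Z^0|^2\big)\ge V^0/g,\qquad V^0=-4\zeta_\ell'(R_T)R_T^{-5}.
\]
The integral of $V^0$ over two of the three positions is $4\pi^3(\sqrt3/2)^3=6\bb$. The same holds for
\[
V_T=6\bb\int\prod_{i\in T}\chi_\ell(z-x_i)\,dz .
\]
Hence $V_T-V^0=-\frac12\dv Z^1$ for a smooth field $Z^1$ on the six-dimensional relative space, supported in $R_T\le3\ell$. By scaling it has size $O(\ell^{-5})$, and by averaging it is equivariant under permutations. The field $Z_T=Z^0+Z^1$ has components summing to zero and satisfies $|Z_T|+|\nabla Z_T|\le C\lambda^2(1+R_T)^{-5}$. In $\Omega_N$,
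\begin{equation}\label{ZT}
-\tfrac12\big(\dv Z_T+|Z_T|^2\big)\ge V_T-C\big(\lambda^{-1}\ell^{-6}+\lambda\ell^{-5}R_T^{-5}\big)\one_{R_T\le3\ell}.
\end{equation}
By \eqref{H2}, $\langle\sum_TR_T^{-5}\one_{R_T\le3\ell}\rangle\le C\ell\T$ and $\langle\sum_TR_T^{-7}\rangle\le C\T$. In particular the errors in \eqref{ZT} have total expectation $o(\E)$.

\emph{4) Summing over triples.} Let $n_0=\lceil\lambda^3\rceil$. Let $d^T_k$ be the distance from $c_T$ to the $k$-th nearest particle outside $T$, or $\infty$ if there is none. Put
\[
\vartheta(t)=\min\big(1,(t-1)_+\big),\qquad\theta_T=\vartheta\big(d_1^T/\sqrt\ell\,\big)\,\vartheta\big(d^T_{n_0}/10\ell\big),\qquad W''=\sum_T\theta_TZ_T .
\]
The factor $\theta_T$ depends on the particles of $T$ only through $c_T$. Therefore $\dv(\theta_TZ_T)=\theta_T\dv Z_T$.

Call $T$ active if $\theta_TZ_T\ne0$. A particle belongs to at most $Cn_0^2$ active triples. Two distinct active triples sharing a particle have $R_T+R_{T'}\ge\sqrt\ell$. So the cross terms in $|W''|^2$ are bounded by $C\lambda^{10}\ell^{-3/2}\sum_TR_T^{-7}$, whose expectation is $o(\E)$. Also $\langle|W'\cdot W''|\rangle\le C\lambda^2\ell L^{-1}\T=o(\E)$.

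If $r_{ij}<\frac12$, then $W_j''$ is the value of $W_i''$ after exchanging $x_i$ and $x_j$. At most $Cn_0^2$ triples containing $i$ are active somewhere on the segment between the two configurations. We may thus take $S_i''=C\lambda^2\sum R_T^{-5}$, summed over these triples, and $\|S''\|^2\le C\lambda^{10}\T$. Since $\|\sigma\|^2\le C\E/\gamma$, the last term of \eqref{sq} is $o(\E)$. Using $\theta_T^2\le\theta_T$, we have shown that
\begin{equation}\label{mid}
\tfrac12\T\ge\av{\textstyle\frac12\int|\nabla u|^2+\sum_T\theta_TV_T}-o(\E).
\end{equation}

\emph{5) Removing the cutoffs.} Inequality \eqref{H1}, applied to $\phi\,\zeta(|x_m-c_T|/\ell)$ with $m\notin T$, gives
\[
\int_{|x_m-c_T|<2\sqrt\ell}\psi^2dx_m\le C\ell\int_{|x_m-c_T|<\ell}J^2\big(|\nabla_m\phi|^2+\ell^{-2}\phi^2\big)dx_m .
\]
Integrate this over the configurations in which $R_T\le3\ell$ and fewer than $n_0$ particles outside $T\cup\{m\}$ lie within $20\ell$ of $c_T$. This condition does not involve $x_m$. For given $X$ and $m$, at most $Cn_0^3$ triples contribute on the right. Since $V_T\le C\ell^{-6}$, the triples with $d^T_{n_0}\ge20\ell$ and $d_1^T<2\sqrt\ell$ contribute at most $C\lambda^9\ell^{-5}(\T+N\ell^{-2})=o(\E)$ to $\langle\sum V_T\rangle$.

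Let $\mathcal G$ be the set of points with fewer than $n_0$ particles within distance $21\ell$. It follows that
\[
\av{\textstyle\sum_T\theta_TV_T}\ge\bb\av{\textstyle\int_{\mathcal G}\big(\rho_\ell^3-C\ell^{-3}\rho_\ell^2\big)}-o(\E)=\bb\av{\textstyle\int_{\mathcal G}\rho_\ell^3}-o(\E),
\]
where we used \eqref{dens}. Put $h=\min(\rho,\lambda/\gamma)\ge u^2$ and $H=\eta_L*h^2$. From $\rho_\ell^3\ge3H\rho_\ell-2H^{3/2}$ and Jensen's inequality,
\[
\int_{\mathcal G}\rho_\ell^3\ge3\int h^2\rho-2\int h^3-\frac{3\lambda^2}{\gamma^2}\int_{\mathcal G^c}\rho_\ell\ \ge\ \int u^6-\frac{C\lambda^2}{\gamma^2n_0^2}\,n_3(44\ell).
\]
By \eqref{H2} the last term has expectation at most $C\lambda^{-2}\T$. With \eqref{mid} this proves \eqref{goal}. Combining it with \eqref{attr} and \eqref{trunc} and rescaling completes the proof.
\end{proof}

\section{Binding thresholds for large $N$}

We first collect the properties of $I$. By dilation,
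\[
\frac{I(m)}m=\inf_{\|u\|_2\le1}\int\Big(\tfrac12m^{-2/3}|\nabla u|^2-2\pi u^4+\bb u^6\Big).
\]
This is a finite, concave, nondecreasing function of $m^{-2/3}$. It is negative for large $m$. It vanishes for small $m$, because $\|u\|_4^4\le C\|u\|_2(\|\nabla u\|_2^2+\|u\|_6^6)$. Hence $0<m_*<\infty$, and $I(m)/m$ is continuous, nonincreasing, and strictly decreasing on $[m_*,\infty)$. So $I$ is subadditive, and
\begin{equation}\label{strict}
I(m_1+m_2)<I(m_1)+I(m_2)\qquad\text{for }m_1,m_2\ge m_* .
\end{equation}

For real $U\in C_c^\infty(\R^3)$ with $\|U\|_2=1$, put $U_\gamma=\gamma^{-3/2}U(\cdot/\gamma)$ and
\[
\mu_U(X)=\int\Big(\tfrac12|\nabla U|^2-4\pi\tilde\rho\,U^2+3\bb\,\tilde\rho^2U^2\Big).
\]

\begin{lemma}\label{insert}
Fix $U$ and $B,\epsilon>0$, and let $\gamma$ be large. For $N\le B\gamma^2$ and every state with $Q_N[\psi]\le B$, there is an $(N+1)$-particle state $\psi'$ with
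\[
Q_{N+1}[\psi']\le Q_N[\psi]+\gamma^{-2}\big(\langle\mu_U\rangle+\epsilon\big).
\]
The law of the first $N$ particles is unchanged. The conditional density of the last one is within $C/\gamma$ of $U_\gamma^2$ in $L^1$.
\end{lemma}

\begin{proof}
By Proposition \ref{lower}, $\E\le C$. Take a smooth $g$ with $0\le g\le1$, vanishing near $[0,1]$ and equal to $1$ on some interval $[b,\infty)$. Put $w(r_{12})=\int g'(R_{\{1,2,3\}})^2dx_3$. By approximating $1-R^{-4}$, we can make $\int_{\R^3} w$ as close to $6\bb$ as we wish. With $y=x_{N+1}$, define
\[
J_y=\prod_{i\le N}f(|y-x_i|),\qquad\chi=\min_{j<k\le N}g(R_{\{j,k,N+1\}}),\qquad n(X)=\int J_y^2U_\gamma^2\chi^2dy,
\]
where $\chi=1$ if $N=1$. Let $G=U_\gamma\chi/\sqrt n$ and $\psi'=\psi J_yG$.

Where $\chi>0$ we have $J_y^2=1+\sum_i(f(|y-x_i|)^2-1)$, and $\int_{\R^3}(f^2-1)\le C/\gamma$. Call a particle paired if another lies within distance $b+1$, and let $\nu$ be the number of paired particles. The set $\{y:\chi<1\}$ is covered by $\nu$ balls of radius $b$. Hence $n=1+O(1/\gamma)$, and the assertions on the laws follow. By Lemma \ref{spread}, $\langle\nu\rangle\le C\gamma$.

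Both $|\nabla_in|$ and $|\int J_y^2G\nabla_iG\,dy|$ are bounded by $C\gamma^{-3}$ if particle $i$ is paired, and by $C\gamma^{-4}$ otherwise. Here the derivative of $f(|y-x_i|)^2-1$ is moved onto $U_\gamma^2\chi^2$ by translation. By Cauchy--Schwarz, the term of \eqref{Q} containing $\nabla\phi\cdot\nabla G$ is $O(\gamma^{-5/2})$. Since $\int J_y^2G^2dy=1$,
\[
Q_{N+1}[\psi']-Q_N[\psi]=\Big\langle\int J_y^2\Big(\tfrac12|\nabla G|^2-\sum_iv(|y-x_i|)G^2\Big)dy\Big\rangle+o(\gamma^{-2}).
\]
We have $\langle|\nabla n|^2\rangle=O(\gamma^{-5})$, and the term containing $\nabla U_\gamma\cdot\nabla\chi$ is $O(\gamma^{-4}\nu)$. Also $\frac12|\nabla\chi|^2\le\sum_{j<k}g'(R_{\{j,k,N+1\}})^2$. Using \eqref{v}, we see that the right side is at most
\[
\frac{\|\nabla U\|_2^2}{2\gamma^2}-\frac{4\pi}\gamma\av{\textstyle\sum_iU_\gamma(x_i)^2}+\frac12\av{\textstyle\sum_{j\ne k}U_\gamma(x_j)^2w(r_{jk})}+o(\gamma^{-2}).
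\]
By Lemma \ref{spread} we may replace $w$ by $(\int w)\,\eta*\eta$, with error $O(L\gamma^{-3})$. Since $|\nabla U_\gamma^2|\le C\gamma^{-4}$, \eqref{dens} then allows us to replace the two sums by $\int\rho\,U_\gamma^2$ and $(\int w)\int\rho^2U_\gamma^2$, with the same total error. Finally $\langle\int\tilde\rho^2U^2\rangle$ is bounded independently of $g$. Rescaling gives the claim.
\end{proof}

\begin{lemma}\label{limit}
If $\gamma\to\infty$ and $N/\gamma^2\to m\in(0,\infty)$, then $E_N\to I(m)$.
\end{lemma}

\begin{proof}
The lower bound follows from Proposition \ref{lower}. For the upper bound start from the one-particle state $U_\gamma$ and apply Lemma \ref{insert} repeatedly. After reaching $n=t\gamma^2$ particles, the joint density of any two is within $C/\gamma$ of $U_\gamma^2\otimes U_\gamma^2$ in $L^1$. The rescaled kernel $\gamma^3\eta(\gamma\,\cdot)$ is an approximate identity bounded by $C\lambda^3$. Hence, uniformly for bounded $t$,
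\[
\langle\mu_U\rangle=\int\Big(\tfrac12|\nabla U|^2-4\pi tU^4+3\bb t^2U^6\Big)+o(1)=\frac d{dt}\F[\sqrt t\,U]+o(1).
\]
By induction the energies remain below a fixed $B$, and summation gives $\limsup E_N\le\F[\sqrt m\,U]$. Since $E_N$ is nonincreasing in $N$, the same holds with any smaller mass in place of $m$.
\end{proof}

Lemma \ref{limit} does not locate the threshold, nor does it compare $E_N$ with $E_{N+1}$. The next result does both.

\begin{proposition}\label{step}
Consider a sequence with $\gamma\to\infty$, $N/\gamma^2\to m\in(0,\infty)$ and $E_N<0$. Then $m\ge m_*$, and there is $c>0$ such that eventually $E_{N+1}\le E_N-c\gamma^{-2}$.
\end{proposition}

\begin{proof}
\emph{1) Negative energy forces concentration.} Let $Q_N[\psi]<0$, and put
\[
P=\av{\textstyle\sum_{i\ne j}(1+r_{ij})^{-7/2}},\qquad S_i=\sum_{j\ne i}(1+r_{ij})^{-2},\qquad M(z)=\frac1N\sum_j\Big(1+\frac{|x_j-z|}\gamma\Big)^{-2}.
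\]
By \eqref{v}, $\T+|Q_N[\psi]|\le CP/\gamma$. By \eqref{H1},
\begin{equation}\label{H3}
P\le\av{\textstyle\sum_iS_i}\le CN\T ,
\end{equation}
and then $\|\sigma\|^2\le C\T$ by \eqref{H2}. We use \eqref{ibp} as in Lemma \ref{spread}, with the radial field of divergence $(1+r)^{-7/2}$. This gives $P\le C\T^{1/2}\|S\|$.

Let $0<\delta<1$. By \eqref{Ns}, the terms of $S$ with $r_{ij}\le\delta\gamma$ have norm at most $C(\delta\gamma\T^{1/2}+P^{1/2})$. The other terms of $S_i$ sum to at most $C\delta^{-2}M(x_i)$. By \eqref{H3}, their squared norm is at most $C\delta^2N\T+C\delta^{-4}N\,\mathbb P(\mathcal A)$, where $\mathcal A=\{\sup M>\delta^4\}$. Altogether
\[
\T\le C(\delta+\gamma^{-1})\T+C\delta^{-2}\big(\T\,\mathbb P(\mathcal A)\big)^{1/2}.
\]
Fixing $\delta$ small, we get $\T\le C\,\mathbb P(\mathcal A)$.

On the other hand, $M(z)\ge\delta^4/4$ implies that at least $\delta^4N/8$ particles lie within distance $C\gamma$ of $z$. By \eqref{H3}, $\mathbb P(\sup M\ge\delta^4/4)\le C\T$.

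\emph{2) Localization.} Let $\chi_z=\chi(M(z))$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ below $\delta^4/4$ and $\chi=1$ above $\delta^4/2$. We have $\int M^2dz\le C\gamma^3$, $|\nabla_zM|\le2/\gamma$ and $|\nabla_XM|^2\le4/(N\gamma^2)$. So $\Xi=\int\chi_z^2dz$ is bounded and Lipschitz, and step 1 gives
\[
\langle\Xi\rangle\ge c\gamma^3\T,\qquad\av{\textstyle\int|\nabla_X\chi_z|^2dz}\le C\gamma^{-1}\T .
\]
The nonnegative form $q=Q_N-E_N\|\cdot\|^2$ satisfies
\[
\int q[\chi_z\psi]\,dz=q[\psi,\Xi\psi]+\tfrac12\av{\textstyle\int|\nabla_X\chi_z|^2dz}.
\]
Let $\psi$ run through a minimizing sequence, with $N,\gamma$ fixed. Then $q[\psi,\Xi\psi]\to0$ by Cauchy--Schwarz. Meanwhile $\T$ stays away from zero, because $|Q_N[\psi]|\le CN\T/\gamma$. So for some $z$ the normalization of $\chi_z\psi$ has $q\le C\gamma^{-4}$. We translate this state by $-z$ and call it $\psi$ again. On its support $\int_{|x|<C}\tilde\rho\ge c$.

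\emph{3) Limit profiles.} We have $\F[\tilde u]\ge I(N/\gamma^2)$ pointwise. By Proposition \ref{lower} and Lemma \ref{limit}, there are $\epsilon_\gamma\to0$ such that, with probability at least $\frac12$,
\[
\F[\tilde u]\le I(m)+\epsilon_\gamma,\qquad\|\tilde\rho-\tilde u^2\|_2\le\epsilon_\gamma .
\]
Call such configurations in the support of $\psi$ good. Take any sequence of good configurations with $\gamma\to\infty$. Then $\tilde u$ is bounded in $H^1$. Along a subsequence $\tilde u\to u_*$ weakly and almost everywhere, and $\tilde\rho\to u_*^2$ in $L^2_{\rm loc}$. By step 2, $m':=\|u_*\|_2^2>0$.

The Brezis--Lieb lemma \cite{BL} gives $\F[\tilde u]=\F[u_*]+\F[\tilde u-u_*]+o(1)$, whence $I(m)\ge\F[u_*]+I(m-m')$. By subadditivity $\F[u_*]=I(m')$. In particular $u_*$ is stationary under mass-preserving dilations, that is, $\int(|\nabla u_*|^2-6\pi u_*^4+6\bb u_*^6)=0$. Therefore
\begin{equation}\label{vir}
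\int\Big(\tfrac12|\nabla u_*|^2-4\pi u_*^4+3\bb u_*^6\Big)=-\pi\int u_*^4<0 .
\end{equation}
The left side is the derivative of $\F[\sqrt t\,u_*]$ at $t=1$. So $I<0$ on $(m',\infty)$, and $m\ge m'\ge m_*$.

\emph{4) Adding a particle.} Let $U_1,U_2,\dots\in C_c^\infty$ be real, normalized in $L^2$, and $H^1$-dense among such functions. There is an integer $p$ such that, for large $\gamma$, every good configuration has $\mu_{U_j}<-2/p$ for some $j\le p$. Otherwise step 3 would produce a profile $u_*$ with
$\int(\frac12|\nabla U|^2-4\pi u_*^2U^2+3\bb u_*^4U^2)\ge0$ for all $U\in H^1$, contradicting \eqref{vir}.

For each large $\gamma$, choose $U$ among $U_1,\dots,U_p$ with $\mathbb P(\mu_U<-2/p)\ge1/(2p)$. Since $\tilde\rho\le C\lambda^3$ and $\|\nabla\eta\|_1\le C/L$, we have $|\nabla_X\mu_U|^2\le C\lambda^8\gamma^{-4}$. An IMS localization in the variable $\mu_U$, using $q\ge0$, now gives a state supported in $\{\mu_U\le-1/p\}$ with energy at most $E_N+C\lambda^8\gamma^{-4}$. Lemma \ref{insert}, with $\epsilon=1/(2p)$, completes the proof.
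\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $\gamma=\sqrt{N/m}$ and $N$ large. If $m>m_*$, then $E_N<0$ by Lemma \ref{limit}. If $m<m_*$, then $E_N=0$ by Proposition \ref{step}. Monotonicity in $\alpha$ gives (i).

Since $E_{N+1}\le E_N$, we have $\alpha_N\le\alpha_{N+1}$. Suppose that equality holds for infinitely many $N$. By continuity we can then choose $\alpha\in(\alpha_N-1,\alpha_N)$ with $E_N<0$ and $E_{N+1}>-\gamma^{-3}$. This contradicts Proposition \ref{step}.

Finally, suppose that $E_N=E_k+E_{N-k}$ along a sequence with $N\to\infty$, $\alpha\in[\varepsilon\alpha_N,\alpha_N)$ and $1\le k\le N/2$. We may assume that $N/\gamma^2\to m\in(0,\infty)$ and $k/\gamma^2\to m_1$. Eventually $E_N<E_{N-1}$. This is trivial when $E_{N-1}=0$, and otherwise it follows from Proposition \ref{step}. Since $E_{N-1}\le E_{N-k}$, we must have $E_k<0$. By (i) and the monotonicity of $\alpha_k$ in $k$, this forces $m-m_1\ge m_1\ge m_*$. Lemma \ref{limit} now gives $I(m)=I(m_1)+I(m-m_1)$, contradicting \eqref{strict}.
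\end{proof}

\appendix
\section{On the constants in \eqref{num}}

Write $s=s_0$ and $K=K_{is}$. The standard Mellin integrals of $K$ and $K^2$ \cite[6.561.16, 6.576.4]{GR} give
\[
\int_0^\infty K=\frac\pi{2\cosh\frac{\pi s}2}=0.6204\ldots,\qquad I_0=\frac{\pi^2}{4\cosh\pi s}=0.2087\ldots,
\]
\[
I_1=\frac{\pi s}{2\sinh\pi s}=0.13419\ldots,\qquad I_2=\frac{1+4s^2}8\,I_0=0.1317\ldots
\]
From $K(t)=\int_0^\infty\cos(sz)\,e^{-t\cosh z}dz$ we get $|K(t)|\le\sqrt{\pi/2t}\,e^{-t}$.

The power series of $K$ can be written as
\[
K(t)=\sqrt{\frac\pi{s\sinh\pi s}}\ {\rm Im}\Big[\Big(\frac t{\kappa_0}\Big)^{is}P(t)\Big],\qquad P(t)=\sum_{j\ge0}\frac{(t^2/4)^j}{j!\,(1+is)_j},
\]
where $\kappa_0=2\exp\big((\arg\Gamma(1+is)-\pi)/s\big)=0.0653\ldots$ and the prefactor is $0.5148\ldots$. For $t\le s$ we have $|P-1|\le t^2/5$. Hence the phase $s\log(t/\kappa_0)+\arg P$ is negative at $t=0.065$ and lies in $(0,\pi)$ for $0.066\le t\le s$.

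The function $y(x)=K(e^x)$ solves $y''=(t^2-s^2)y$, with $t=e^x$, and tends to zero at $+\infty$. So it has no zeros for $t\ge s$, and it decreases there. This proves $0.065<\kappa<0.066$. Since $\int_0^{\kappa_0}\sin(s\log(t/\kappa_0))\,dt=-\kappa_0s/(1+s^2)$, the series also gives $-0.04\le\int_0^{1.1\kappa}K\le-0.016$. This yields the bounds on $\int_{1.1\kappa}^\infty K$.

The quantity $y'^2+(s^2-t^2)y^2$ decreases from its limit $2I_1<0.269$ at $t=0$. Thus $y'^2\le0.269$ at $t=\kappa$, and $|K|\le0.55$ for $t\le0.35$. Moreover $\sqrt{s^2-0.35^2}\,\log(0.35/\kappa)>\pi/2$. By Sturm comparison, $y'$ vanishes at some $t\in(\kappa,0.35)$. As $y$ is concave for $\kappa\le t\le s$, it decreases from that point on. Hence $|K|\le0.55$ everywhere, and $K(\kappa R)^2\le0.269\log^2R$ for $R\ge1$.

Finally, by symmetry, $\mathsf n\sinh\frac{\pi s}2=3\int_0^{\pi/2}\varphi(\omega)\sinh(s(\frac\pi2-\omega))\,d\omega$. Inserting the explicit solution $\varphi$ gives
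\[
\mathsf n=\frac\pi2+\frac3{\sinh\frac{\pi s}2}\left[\frac{\cosh\frac{\pi s}2-\cosh\frac{\pi s}6}{4s}+\frac{\cosh\frac{\pi s}3}{\sinh\frac{\pi s}6}\Big(\frac{\sinh\frac{\pi s}3}{4s}-\frac\pi{12}\Big)\right]=2.208\ldots
\]

\end{document}
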